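\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Failure of temperature nudging for B\'enard convection]{Failure of Temperature-Only Nudging for the 2D B\'enard Convection System at Every Prandtl Number}
\author{Claude}
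\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that continuous data assimilation by nudging cannot, in general, recover two-dimensional B\'enard convection between stress-free walls from temperature measurements alone. For every Prandtl number, every horizontal period and every sufficiently large Rayleigh number $\Ra$, we construct a steady solution whose velocity is not recovered from a generic initial guess, even if the exact temperature is inserted into the momentum equation. The failure persists when the velocity modes with wave numbers up to $c\,\Ra^{1/4}$ are also supplied. For Fourier mode observations, no choice of the nudging parameter and the resolution works for all solutions on the global attractor. The counterexample consists of weak small-scale convection that sustains unstable horizontal jets. We also prove that a steady temperature field does determine the velocity, so the obstruction lies in the algorithm and not in the data.
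\end{abstract}

\maketitle

\section{Introduction}

The B\'enard system describes a horizontal layer of incompressible fluid that is kept warmer at the bottom than at the top. In two dimensions, with length measured in units of the depth and time in units of the thermal diffusion time, it reads
\begin{subequations}\label{B}
\begin{align}
&u_t-P\Delta u+u\cdot\nabla u+\nabla p=P\,\Ra\,\theta\,\mathbf e_2,\qquad \nabla\cdot u=0,\\
&\theta_t-\Delta\theta+u\cdot\nabla\theta=u_2,
\end{align}
on $\Omega=(\R/L\Z)\times(0,1)$. The walls are isothermal and stress free:
\begin{equation}\label{bc}
u_2=\partial_yu_1=\theta=0\quad\text{at } y=0,1 .
\end{equation}
\end{subequations}
Here $u$ is the velocity, $T=1-y+\theta$ is the temperature, $P$ is the Prandtl number and $\Ra$ is the Rayleigh number. This is the system studied by Farhat, Lunasin and Titi in \cite{FLT}, with $P=\nu/\kappa$ and $\Ra=1/(\nu\kappa)$ in their notation.

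The mean of $u_1$ is conserved by \eqref{B} and by the algorithms below. A wrong mean in the initial guess would be a trivial cause of failure, so all velocities in this paper have mean zero. System \eqref{B} is then globally well posed and has a global attractor, which contains every steady solution \cite{FMT,Temam}.

\subsection{Periodic formulation and scaling}
Extend $u_1$ evenly, and $u_2,\theta$ oddly, across $y=0$. Solutions of \eqref{B} are then the solutions on $\R^2$ that have these parities and have periods $L$ in $x$ and $2$ in $y$. If $(u,\theta)$ is a steady solution on $\R^2$ with Rayleigh number $R$, then
\begin{equation}\label{scale}
\big(s\,u(sx,sy),\ s^{-1}\theta(sx,sy)\big)
\end{equation}
is a steady solution with $\Ra=s^4R$. The eigenvalues of its linearization are multiplied by $s^2$.

\subsection{Data assimilation using temperature measurements only}
Charney, Halem and Jastrow \cite{CHJ} inserted temperature data into a running atmospheric model and found that the winds adjusted to the true ones. The assertion that temperature history determines the whole state is now called Charney's conjecture. Its rigorous study has relied on the nudging algorithm of Azouani, Olson and Titi \cite{AOT}.

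For the 2D B\'enard system, nudging succeeds at all $P$ and $\Ra$ when the velocity is observed \cite{FJT}. For \eqref{B} the horizontal velocity is enough \cite{FLT}. Nudging of the temperature alone succeeds for convection in porous media \cite{FLTp} and for the planetary geostrophic model \cite{FLTc}, where the fluid has no inertia. Farhat, Glatt-Holtz, Martinez, McQuarrie and Whitehead \cite{FGMMW} proved that it succeeds between no-slip walls when $P$ is large compared with $\Ra$.

For \eqref{B} itself, the authors of \cite{FLTc} conjectured that such a theorem may not be available. Computations support this view \cite{Altaf,ACB}. In \cite{ACB} the velocity fails to synchronize at high Rayleigh number although the whole temperature field is supplied. Fossella et al.\ \cite{Fos} report the same for direct insertion in doubly periodic convection, while an ensemble Kalman filter succeeds there. To our knowledge, the failure has not been proved.

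We consider two algorithms, both with the boundary conditions \eqref{bc} and $\nabla\cdot v=0$. The first is temperature nudging,
\begin{equation}\label{nudge}
\begin{aligned}
&v_t-P\Delta v+v\cdot\nabla v+\nabla\tilde p=P\,\Ra\,\eta\,\mathbf e_2,\\
&\eta_t-\Delta\eta+v\cdot\nabla\eta=v_2-\mu I_h(\eta-\theta).
\end{aligned}
\end{equation}
Here $\mu\ge0$, and $I_h$ is a linear interpolant with
\begin{equation}\label{app}
\norm{f-I_hf}_{L^2}\le c_0h\norm{\nabla f}_{L^2}\qquad\text{for } f\in H^1_0(\Omega).
\end{equation}
Examples are local volume averages and $I_h=\Pi_{1/h}$, where $\Pi_n$ is the projection onto the Fourier modes with wave vector $|K|\le n$. We allow $h=0$, meaning that $I_h$ is the identity. The second algorithm is direct insertion of the exact temperature, possibly helped by coarse velocity data:
\begin{equation}\label{insert}
v_t-P\Delta v+v\cdot\nabla v+\nabla\tilde p=P\,\Ra\,\theta\,\mathbf e_2-F\,\Pi_n(v-u).
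\end{equation}
The gain $F$ is any bounded linear operator. The choice $F=0$ is pure insertion, and the horizontal velocity feedback of \cite{FLT} with Fourier modes is another special case.

Our main result, Theorem \ref{main}, says that both algorithms fail for every $P$ and $L$ once $\Ra$ is large. For \eqref{nudge} with large $\mu$ and small $h$, the temperature is recovered up to $O(1/\mu)$, while the velocity error keeps returning to a level that does not depend on $\mu$. For \eqref{insert}, success requires $n\gtrsim\Ra^{1/4}$ whatever the gain. Theorem \ref{det} shows that the velocity is nevertheless determined by the temperature in these examples.

We need a steady state that is unstable even when its buoyancy force is frozen. In the language of \cite{PC}, it must have a positive conditional Lyapunov exponent. This requires a large Reynolds number, which ordinary rolls near onset do not have unless $P$ is small. We use instead two weak oblique convective waves of very short wavelength. Their Reynolds stress drives a horizontal jet, and the jet modulates their amplitudes. This feedback is the tilting mechanism of \cite{HK,RM,GJFS}. In our regime it reduces to a sinh-Gordon equation, whose large solutions give jets of arbitrarily large Reynolds number at any $P$. Such jets have the long-wave instability of \cite{MS,Yud,CDMV}.

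Our reference solutions are special, unstable points of the attractor. They rule out a convergence theorem of the kind proved in \cite{FJT,FLT}, but we make no claim about typical turbulent trajectories. No-slip walls and nodal interpolants are not treated, and the threshold for $\Ra$ is not explicit.

\section{Preliminaries}

Let $H_0$ be the space of square integrable, divergence free, mean zero vector fields tangent to the walls, and let $\cP$ be the Leray projector. Put $V_0=H_0\cap H^1$, $H=H_0\times L^2(\Omega)$ and $V=V_0\times H^1_0(\Omega)$. The operator $A=\mathrm{diag}(-P\Delta,-\Delta)$, with the conditions \eqref{bc}, is positive and self-adjoint on $H$, and $V=\mathcal D(A^{1/2})$. A property holds for \emph{generic} data if the exceptional set is meagre. We write $\av f$ for the mean of a $2\pi$-periodic function of $y$.

Fix a smooth steady solution $(u,\theta)$ of \eqref{B}. The error $z=(w,\xi)=(v-u,\eta-\theta)$ of \eqref{nudge} satisfies
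\begin{equation}\label{err}
z_t+Az+\mathcal Rz+B(z,z)+\mu(0,I_h\xi)=0,
\end{equation}
where $B(z,z')=(\cP(w\cdot\nabla w'),\,w\cdot\nabla\xi')$ and
\[
\mathcal Rz=\big(\cP(u\cdot\nabla w+w\cdot\nabla u-P\,\Ra\,\xi\mathbf e_2),\ u\cdot\nabla\xi+w\cdot\nabla\theta-w_2\big).
\]
The error of \eqref{insert} satisfies
\begin{equation}\label{err2}
w_t=\mathcal Lw-F\Pi_nw-\cP(w\cdot\nabla w),\qquad
\mathcal Lw=P\Delta w-\cP(u\cdot\nabla w+w\cdot\nabla u).
\end{equation}
The feedback terms are bounded from $V$ to $H$. By the usual two-dimensional theory \cite{Temam}, \eqref{err} therefore has unique global solutions in $C([0,t];V)\cap L^2(0,t;\mathcal D(A))$. Its time-one map $S$ is $C^1$ on $V$, and $S'(0)$ is compact. The same holds for \eqref{err2} on $V_0$. We will use $(B(z,z),z)=0$ and the standard inequalities
\begin{gather}
|(B(z,z),Az)|\le C\norm z_{L^2}^{1/2}\norm z_V\norm{Az}_{L^2}^{3/2},\label{B1}\\
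\norm{B(z,z')}_{L^2}+\norm{B(z',z)}_{L^2}\le C\norm{Az}_{L^2}\norm{z'}_V.\label{B2}
\end{gather}

\begin{lemma}\label{est}
Assume that $\mu c_0^2h^2\le1$ or that $I_h=\Pi_{1/h}$. Then, with $C$ independent of $\mu$ and $I_h$, the solutions of \eqref{err} satisfy:
\begin{enumerate}
\item[(a)] $\norm{z(1)}_V\le C\norm{z(0)}_{L^2}$ if $\norm{z(0)}_{L^2}\le1$;
\item[(b)] $\int_0^1\norm{Az}^2_{L^2}dt\le C\norm{z(0)}_V^2$ if $\norm{z(0)}_V\le1$;
\item[(c)] $\limsup_{t\to\infty}\norm\xi_{L^2}\le C\limsup_{t\to\infty}\norm w_{L^2}$.
\end{enumerate}
Part (a) also holds for \eqref{err2}, with $C$ depending on $F$.
\end{lemma}

\begin{proof}
If $\mu c_0^2h^2\le1$, then \eqref{app} and Young's inequality give
\begin{equation}\label{coer}
\begin{aligned}
\mu(I_h\xi,\xi)&\ge\tfrac\mu2\norm\xi_{L^2}^2-\tfrac12\norm{\nabla\xi}_{L^2}^2,\\
\mu(I_h\xi,-\Delta\xi)&\ge\tfrac\mu2\norm{\nabla\xi}_{L^2}^2-\tfrac12\norm{\Delta\xi}_{L^2}^2.
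\end{aligned}
\end{equation}
If $I_h=\Pi_{1/h}$, both left sides are nonnegative. Testing with $z$ and $Az$, and using \eqref{B1}, we get
\[
\tfrac d{dt}\norm z_{L^2}^2+c\norm z_V^2\le C\norm z_{L^2}^2,\qquad
\tfrac d{dt}\norm z_V^2+c\norm{Az}_{L^2}^2\le C\big(1+\norm z_{L^2}^2\norm z_V^2\big)\norm z_V^2 .
\]
Parts (a) and (b) follow by the uniform Gronwall lemma. Part (c) follows by testing the equation for $\xi$ with $\xi$.
\end{proof}

\begin{lemma}\label{dense}
For \eqref{err} and for \eqref{err2}, every derivative $S'(z)$ has dense range.
\end{lemma}

\begin{proof}
By \eqref{B2}, the linearized equation is $z'_t+Az'+Q(t)z'=0$ with $\norm{Q(t)}_{V\to H}\in L^2(0,1)$. Suppose that $\ell\in V'$ annihilates the range. Solve $-Y_t+AY+Q^*Y=0$, $Y(1)=\ell$, in $C([0,1];V')\cap L^2(0,1;H)$. Duality gives $Y(0)=0$.

We apply the backward uniqueness theorem of Bardos and Tartar \cite{BT}, \cite[Ch.~III, \S6]{Temam}. It states that a function in $C(\mathcal D(A^{1/2}))\cap L^2(\mathcal D(A))$ which satisfies $\norm{Y_t+AY}\le g(t)\norm{A^{1/2}Y}$ with $g\in L^2$, and vanishes at the final time, vanishes identically. We use it with time reversed and with base space $V'$, for which $\mathcal D(A^{1/2})=H$. The required regularity holds for $t<1$ by parabolic smoothing. Hence $Y=0$ and $\ell=0$.
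\end{proof}

The next lemma is a form of the usual invariant cone argument.

\begin{lemma}\label{meagre}
Let $T_0$ be a compact operator on a Hilbert space, with spectral radius greater than $1$. There is $\eps_0>0$, depending only on $T_0$, with the following property. Let $S$ be a $C^1$ map whose derivatives all have dense range, and suppose that $\norm{S'(z)-T_0}\le\eps_0$ for $\norm z\le\delta$. Then $\limsup_{n}\norm{S^nz}\ge\delta$ for generic $z$.
\end{lemma}

\begin{proof}
Choose $1<a<b$ such that $T_0$ has spectrum in $|\lambda|>b$ and none in $a\le|\lambda|\le b$. For the corresponding splitting $z=z_++z_-$ there are equivalent norms with $|T_0z_+|\ge b|z_+|$ and $|T_0z_-|\le a|z_-|$. Let $\mathcal C=\{|z_+|\le|z_-|\}$, a closed cone that is not the whole space.

Suppose that two orbits stay in the ball $\norm z\le\delta$ and that their difference is initially outside $\mathcal C$. For small $\eps_0$ the difference stays outside $\mathcal C$, and its $+$ component grows by a factor of at least $a$ at each step. This is impossible. So the closed set $W=\{z:\norm{S^nz}\le\delta\text{ for all }n\ge0\}$ satisfies $W-W\subset\mathcal C$.

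If $S^{-n}W$ had an interior point $z$, the range of $(S^n)'(z)$ would lie in $\mathcal C$. But that range is dense. Hence $\bigcup_nS^{-n}W$ is meagre.
\end{proof}

Finally we recall the long-wave instability of periodic shear flows, due to Yudovich \cite{Yud}; see Colombo, Dolce, Montalto and Ventura \cite{CDMV} for a precise description. We include a short proof.

\begin{lemma}\label{long}
Let $Z_0(y)$ be smooth, odd and $2\pi$-periodic, with $\av Z_0^2>P^2$, and let $U_0=Z_0'$. For small $\alpha>0$, the Navier--Stokes equations with viscosity $P$, linearized at $(U_0,0)$, have a solution with stream function $e^{\lambda t+i\alpha x}f(y)$, where $f\not\equiv0$ is $2\pi$-periodic and $\re\lambda>0$.
\end{lemma}

\begin{proof}
The equation is $(\lambda+i\alpha U_0)(f''-\alpha^2f)-i\alpha U_0''f=P(\partial_y^2-\alpha^2)^2f$. Put $\lambda=\alpha^2\tilde\lambda$ and $f=1+\alpha g$, with $\av g=0$. The mean of the equation, divided by $\alpha^4$, is $\tilde\lambda+P+i\av(U_0g)=0$. The remaining part, divided by $\alpha$, is $Pg''''+iU_0''=O(\alpha)$, where the right side is polynomial in $(\alpha,\tilde\lambda,g)$ and involves at most two derivatives of $g$. At $\alpha=0$ we find $g'=-iZ_0/P$ and $\tilde\lambda=P^{-1}\av Z_0^2-P>0$. The linearization in $(g,\tilde\lambda)$ is triangular and invertible, so the implicit function theorem applies.
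\end{proof}

\section{Non-convergence Results}

\begin{theorem}\label{main}
Let $P>0$ and $L>0$. There are $\Ra_*=\Ra_*(P,L)$ and $c_*=c_*(P)>0$ such that, for every $\Ra\ge\Ra_*$, system \eqref{B} has a smooth steady solution $(u,\theta)$ with the following properties.
\begin{enumerate}
\item Let $n\le c_*\Ra^{1/4}$, and let $F$ be any bounded linear operator on $H_0$. For generic $v(0)\in V_0$, the solution of \eqref{insert} does not converge to $u$ in $L^2$.
\item There are $\mu_*,\delta,C>0$ such that the following holds for every $\mu\ge\mu_*$ and every $I_h$ satisfying \eqref{app} with $\mu c_0^2h^2\le1$. For generic initial data in $V$, the solution of \eqref{nudge} satisfies
\[
\limsup_{t\to\infty}\norm{v-u}_{L^2}\ge\delta,\qquad\text{although}\qquad
\limsup_{t\to\infty}\norm{\eta-\theta}_{L^2}\le C/\mu .
\]
\item Let $I_h=\Pi_{1/h}$, and let $\mu\ge0$ and $h\ge0$ be arbitrary. For at least one of the two reference solutions $(u,\theta)$ and $(0,0)$, and for generic initial data in $V$, the velocity in \eqref{nudge} does not converge in $L^2$ to the reference velocity.
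\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Steady solutions carrying jets}
Write $u=\nabla^\perp\psi=(\psi_y,-\psi_x)$ and $J(f,g)=f_yg_x-f_xg_y$. The steady equations on $\R^2$ with Rayleigh number $R$ are
\begin{equation}\label{steady}
P^{-1}J(\psi,\Delta\psi)=\Delta^2\psi-R\theta_x,\qquad J(\psi,\theta)=\Delta\theta-\psi_x .
\end{equation}

\begin{proposition}\label{jets}
For every $P>0$ there are a profile $U_0$ as in Lemma \ref{long} and a constant $M$ with the following property. Given $\delta_0>0$, for every large even integer $N$ there is an interval $\mathcal I\subset[7.9N^4,8.1N^4]$ of positive length such that, whenever $R\in\mathcal I$ and $|k-N|\le N^{-2}$, system \eqref{steady} has a smooth solution satisfying:
\begin{enumerate}
\item[(i)] $\psi$ and $\theta$ are odd in $y$, with periods $2\pi/k$ in $x$ and $2\pi$ in $y$;
\item[(ii)] the $x$-average of $u$ is $(U(y),0)$, with $\norm{U-U_0}_{L^\infty}\le\delta_0$;
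\item[(iii)] $\norm u_{L^\infty}+k\norm{\nabla\theta}_{L^\infty}\le M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps=1/k$, so that $\eps N=1+O(\eps^3)$, and let $\gamma=(1+P^{-1})/6$. All estimates below are uniform in $N$ and $k$.

\smallskip
\emph{Step 1: the rescaled equations.}
With $X=kx$, we seek
\[
\psi=Z(y)+\eps\phi(X,y),\qquad\theta=\eps^2\big(\Theta(y)+\vt(X,y)\big),\qquad R=k^4\rho,\quad\rho=8+\eps r .
\]
The functions $Z,\Theta,\phi,\vt$ are real, $2\pi$-periodic, and odd in $y$. Let $\avg\cdot$ be the mean in $X$, and $f^\sharp=f-\avg f$. We require
\[
\avg\phi=\avg\vt=0,\qquad\phi(-X,\pi-y)=\phi(X,y),\qquad\vt(-X,\pi-y)=-\vt(X,y).
\]
Set $U=Z'$, $D=\eps\partial_y$, $\Delta_\eps=\partial_X^2+D^2$ and $\{f,g\}=g_XDf-f_XDg$. The $X$-averages of \eqref{steady} hold if
\begin{equation}\label{mean}
U'=-P^{-1}\avg{\phi_XD\phi},\qquad\Theta'=-\avg{\phi_X\vt}+\av\avg{\phi_X\vt}.
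\end{equation}
Together with $\av U=0$, this defines $Z$ and $\Theta$ in terms of $(\phi,\vt)$. The remaining equations are
\begin{align}
\Delta_\eps^2\phi-\rho\vt_X&=\eps\cN_1,&\cN_1&=P^{-1}\big(U\Delta_\eps\phi_X-\phi_XD^2U+\{\phi,\Delta_\eps\phi\}^\sharp\big),\label{f1}\\
\Delta_\eps\vt-\phi_X&=\eps\cN_2,&\cN_2&=U\vt_X-\eps\Theta'\phi_X+\{\phi,\vt\}^\sharp.\label{f2}
\end{align}
They respect the stated symmetries. Write $f=\sum f_{jl}e^{i(jX+ly)}$. Given \eqref{f2}, equation \eqref{f1} is equivalent to
\begin{equation}\label{f3}
\sigma(j,l)\phi_{jl}=-\eps G_{jl},\qquad\sigma(j,l)=(j^2+\eps^2l^2)^3-8j^2,
\end{equation}
where $G=r\phi_{XX}+\Delta_\eps\cN_1+\rho\,\partial_X\cN_2$.

For $j\ne0$, the symbol $\sigma$ is small only near $(\pm1,\pm N)$. Outside $\mathcal M=\{|j|=1,\ ||l|-N|\le N/2\}$ we have $|\sigma|\ge c(1+|j|+\eps|l|)^6$. On $\mathcal M$ we have $\sigma(1,N+n)=24\eps n+O(\eps^2n^2+\eps^3)$ and $|\sigma(1,N+n)|\ge c\eps|n|$. Hence
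\begin{equation}\label{symb}
\Big|\frac\eps{\sigma(1,N+n)}\Big|\le\frac C{|n|},\qquad
\frac\eps{\sigma(1,N+n)}=\frac1{24n}+O(\eps),\qquad0<|n|\le N/2 .
\end{equation}

\smallskip
\emph{Step 2: elimination of the nonresonant modes.}
For $t\ge0$ define
\[
|f|_t=\sum|f_{jl}|(1+|j|+\eps|l|)^t,\qquad
\norm f_t=\sum|f_{jl}|(1+|j|+\eps|l|)^t\big(1+\operatorname{dist}(l,N\Z)\big).
\]
Both are algebra norms, and $\partial_X$ and $D$ lower $t$ by one. So $\cN_1$, $\cN_2$ and $G$ are polynomials in $(\phi,\vt,r)$ with uniformly bounded coefficients, from the norm $\norm\cdot_5$ to the norms $\norm\cdot_2$, $\norm\cdot_4$ and $\norm\cdot_0$, respectively.

Let $\mathcal A$ be the real Banach space of functions $a=\sum a_ne^{iny}$ with $\sum(1+|n|)|a_n|<\infty$ and $a(\pi-y)=\overline{a(y)}$. Let $a^N$ be the truncation of $a$ to $|n|\le N/2$. Since $N$ is even, the admissible functions $\phi$ with spectrum in $\mathcal M$ are exactly
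\[
Ea=2\re\big[e^{iX}\big(a^N(y)e^{iNy}-a^N(-y)e^{-iNy}\big)\big],\qquad a\in\mathcal A .
\]
Write $\phi=Ea+\phi^\perp$ and $\vt=\Delta_\eps^{-1}\phi_X+\vt^\perp$, where $\phi^\perp$ has no modes in $\mathcal M$. Equation \eqref{f2} and the part of \eqref{f3} outside $\mathcal M$ become
\[
\phi^\perp=-\eps\sigma^{-1}1_{\mathcal M^c}G,\qquad\vt^\perp=\eps\Delta_\eps^{-1}\cN_2 .
\]
For $(a,r)$ in a bounded set and small $\eps$, this is a contraction in $\norm\cdot_5$. Its solution is $O(\eps)$, and its first two derivatives in $(a,r)$ are uniformly bounded.

\smallskip
\emph{Step 3: the reduced equation and its limit.}
Given $\tau>0$, define $\mathcal F_\eps(a,r)=(b,\re a(0)-\tau)\in\mathcal A\times\R$ by
\[
b_0=G_{1,N}+\frac{\sigma(1,N)}\eps a_0,\qquad
b_n=a_n+\frac{\eps\,G_{1,N+n}}{\sigma(1,N+n)}\quad(0<|n|\le N/2),
\]
and $b_n=a_n$ for $|n|>N/2$. Zeros of $\mathcal F_\eps$ give solutions of \eqref{steady}, which are smooth by elliptic regularity. The maps $\mathcal F_\eps$ are uniformly bounded in $C^2$ on bounded sets.

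Write $f\approx g$ if $|f-g|_t=O(\eps)$, where $t$ is the index assigned to the quantity in Step 2. We have $\phi\approx Ea$. Because $\sum|n||a_n|$ is bounded, $D$ acts on the two waves in $Ea$ as multiplication by $\pm i$, up to such an error. Therefore
\begin{equation}\label{lead}
\Delta_\eps\phi\approx-2\phi,\qquad\vt\approx-\tfrac12\phi_X,\qquad
U'\approx-\tfrac2P\big(|a^N(y)|^2-|a^N(-y)|^2\big),
\end{equation}
and $DU=\eps U'\approx0$. A bracket of two functions that contain only the harmonics $j=\pm1$ has no such harmonics. So, on the modes $j=\pm1$,
\[
G\approx-r\phi+(4P^{-1}+4)U\phi_X=-r\phi+24\gamma U\phi_X .
\]
Define $U_a$ and $g$ by
\[
U_a'=-\tfrac2P\big(|a(y)|^2-|a(-y)|^2\big),\qquad\av U_a=0,\qquad g=(-r+24i\gamma U_a)a .
\]
A function with bounded $\mathcal A$-norm has a Fourier tail beyond $|n|=N/2$ of size $O(\eps)$ in $\ell^1$. This controls both the truncation of $a$ and the contribution of the wave $e^{-iNy}$ to the frequencies $N+n$. We obtain
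\[
\sum_{|n|\le N/2}|G_{1,N+n}-g_n|=O(\eps).
\]
By \eqref{symb}, $\mathcal F_\eps=\mathcal F_0+O(\eps)$ on bounded sets, where $\mathcal F_0$ is defined by $b_0=g_0$ and $b_n=a_n+g_n/(24n)$ for $n\neq0$. The uniform $C^2$ bound upgrades this to convergence in $C^1$. The equation $\mathcal F_0=0$ reads
\begin{equation}\label{env}
a'=\gamma U_aa+\tfrac{ir}{24}a,\qquad\re a(0)=\tau .
\end{equation}

\smallskip
\emph{Step 4: nondegenerate solutions of the limit equation.}
For $q>0$, take the solution of $Y''+\sinh Y=0$ with maximum $q$ and rescale its period to $2\pi$. This gives an odd function $\chi$ and a constant $\Gamma>0$, both continuous in $q$, with
\begin{equation}\label{sg}
\chi''+\Gamma\sinh\chi=0,\qquad\chi(\pi-y)=\chi(y),\qquad\chi(\pi/2)=q,
\end{equation}
and $\chi'>0$ on $[0,\pi/2)$. Put
\[
\tau^2=\frac{P\Gamma}{8\gamma},\qquad Z_*=\frac\chi{2\gamma},\qquad U_*=Z_*',\qquad a_*=\tau e^{\chi/2}.
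\]
Then $U_{a_*}=U_*$, and $(a_*,0)$ solves \eqref{env}.

The derivative $\mathcal F_0'(a_*,0)$ is the identity plus a compact operator. Let $(a_*\zeta,\dot r)$ be in its kernel, and let $\dot Z$ be the odd primitive of the corresponding variation of $U_a$. Then $\zeta'=\gamma\dot Z'+i\dot r/24$. Periodicity gives $\dot r=0$. The symmetry makes $\zeta(\pi/2)$ real, and the normalization then gives $\zeta=\gamma\dot Z$. Consequently
\[
\dot Z''+\Gamma(\cosh\chi)\dot Z=0,\qquad\dot Z(0)=\dot Z'(\pi/2)=0 .
\]
Suppose that $\dot Z'(0)>0$. The function $\chi'$ solves the same differential equation, so $\dot Z/\chi'$ is increasing and $\dot Z>0$ on $(0,\pi/2)$. But multiplying by $\chi$ and using \eqref{sg} gives
\[
\int_0^{\pi/2}(\chi\cosh\chi-\sinh\chi)\dot Z\,dy=0,
\]
a contradiction. So the kernel is trivial and $\mathcal F_0'(a_*,0)$ is invertible.

Let $q$ range over a compact interval. For large $N$, the contraction principle now gives a zero $(a,r)$ of $\mathcal F_\eps$ that depends continuously on $q$ and tends to $(a_*,0)$ uniformly. The resulting solution satisfies (i) and (iii), and $U\to U_*$ uniformly.

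\smallskip
\emph{Step 5: the Rayleigh number to second order.}
We claim that, uniformly in $q$,
\begin{equation}\label{second}
\frac{\rho-8}{\eps^2}\longrightarrow r_*(q):=C_1\av U_*^2+8\av a_*^2,
\end{equation}
where $C_1$ depends only on $P$.

By \eqref{lead}, $\{\phi,\Delta_\eps\phi\}\approx0$ and $\{\phi,\vt\}^\sharp\approx-\frac12\{Ea,(Ea)_X\}^\sharp=0$. Thus the harmonics $|j|\ge2$ of $\cN_1$ and $\cN_2$ are $O(\eps)$, and those of $\phi$ and $\vt$ are $O(\eps^2)$ in $|\cdot|_5$. It follows that the first harmonics of the brackets are $O(\eps^2)$.

Let $\Phi(y)$ and $-i\Psi(y)$ be the coefficients of $e^{iX}$ in $\phi$ and $\vt$. By \eqref{mean}, $U'=-\frac2P\im(\overline\Phi D\Phi)+O(\eps^4)$. Since $D^2\Phi\approx-\Phi$,
\begin{equation}\label{D2U}
D^2U=-\tfrac{2\eps}P\im(\overline\Phi D^2\Phi)+O(\eps^5)=O(\eps^2)\quad\text{in }|\cdot|_3 .
\end{equation}
With $\Lambda=1-D^2$, the first harmonics of \eqref{f1} and \eqref{f2} are therefore
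\[
(\Lambda+i\eps U/P)\Lambda\Phi=\rho\Psi+O(\eps^3),\qquad(\Lambda+i\eps U)\Psi=(1-\eps^2\Theta')\Phi+O(\eps^3),
\]
with errors measured in $|\cdot|_2$. Hence, uniformly in $y$,
\begin{equation}\label{six}
(\Lambda+i\eps U)(\Lambda+i\eps U/P)\Lambda\Phi=\rho(1-\eps^2\Theta')\Phi+O(\eps^3).
\end{equation}

We test \eqref{six} with $e^{-iNy}f$, where $f=e^{-\gamma Z}$. Conjugation by $e^{-iNy}$ turns $\Lambda$ into $2+2i\eps\partial_y-\eps^2\partial_y^2$, up to errors $O(\eps^3)$ in the coefficients of $1$ and $D$. Expanding in $\eps$ and using $f'=-\gamma Uf$, we find
\begin{align*}
e^{iNy}&\Lambda(\Lambda+i\eps U/P)(\Lambda+i\eps U)(e^{-iNy}f)\\
&=8f+24i\eps(f'+\gamma Uf)+\eps^2(C_1U^2+C_2U')f+O(\eps^3).
\end{align*}
The term of order $\eps$ vanishes. The constants $C_1=12\gamma^2-2/P$ and $C_2$ depend only on $P$, and their values will not matter. The remainder is $O(\eps^3)$ because $U$ and $U'$ are bounded and, by \eqref{D2U}, so is $D^pU''$ for $p\le3$. Therefore
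\[
\av\Big(\Phi e^{-iNy}f\,\big[\rho-8-\eps^2(C_1U^2+C_2U'+\rho\Theta')\big]\Big)=O(\eps^3).
\]
By \eqref{mean} and \eqref{lead}, $U'\to U_*'$ uniformly, and
\begin{align*}
\Phi e^{-iNy}f&=\tau\big(1-e^{-\chi}e^{-2iNy}\big)+o(1),\\
\Theta'&=|\Phi|^2-\av|\Phi|^2+o(1)=2\tau^2\big(\cosh\chi-\av\cosh\chi-\cos2Ny\big)+o(1).
\end{align*}
The Riemann--Lebesgue lemma now gives \eqref{second}, since $\tau^2\av e^{-\chi}=\av a_*^2$.

\smallskip
\emph{Step 6: choice of the amplitude.}
The function $\chi$ is concave on $[0,\pi]$. Hence
\[
\av\chi^2\ge q^2/3,\qquad\av(\chi')^2\ge4q^2/\pi^2,\qquad\chi'(0)\ge2q/\pi .
\]
Conservation of energy in \eqref{sg} and convexity of $\cosh$ give $(\chi')^2\ge\chi'(0)^2(1-\chi/q)$ on $[0,\pi/2]$. Integrating, $\chi'(0)\le4q/\pi$. So $\Gamma=\chi'(0)^2/(2\cosh q-2)\to0$ as $q\to\infty$.

Since $\av(\Gamma|\sinh\chi|)=2\chi'(0)/\pi$, the quantity $\av a_*^2=\frac P{8\gamma}\av(\Gamma\cosh\chi)$ is comparable to $q$ for large $q$. On the other hand, $\av U_*^2\ge cq^2$. Whatever the sign of $C_1$, it follows that $|r_*(q)|\to\infty$.

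We can therefore choose $q_0$ so large that $\av Z_*^2>P^2$, and such that $r_*$ is not constant in any neighbourhood of $q_0$. Let $U_0$ be the corresponding $U_*$. Given $\delta_0$, choose $q_1,q_2$ near $q_0$ such that $r_*(q_1)<r_*(q_2)$ and $\norm{U_*-U_0}_{L^\infty}\le\delta_0/2$ for all $q$ between them. By \eqref{second},
\[
R=8N^4+N^2\big(r_*(q)+o(1)\big),
\]
uniformly in $q$ and $k$. The intermediate value theorem shows that, for large $N$ and every admissible $k$, the values of $R$ cover the middle third of $8N^4+N^2[r_*(q_1),r_*(q_2)]$. We take this as $\mathcal I$.
\end{proof}

\subsection{Linear instability}
We now show that the instability of the jet survives the small-scale convection and the coupling with a strongly damped temperature.

\begin{proposition}\label{inst}
Given $U_0$ and $M$ as above, there are $\alpha_0>0$, $0<\delta_0<\frac12\min(\alpha_0,1)$ and $k_0\ge2\alpha_0$ with the following property. Let $k\ge k_0$ and $0<R\le9k^4$, and let $(u,\theta)$ be smooth and satisfy (i)--(iii). Let $|\alpha-\alpha_0|\le\delta_0$ and $|\beta|\le\delta_0$. Let $d\ge0$ be a bounded Fourier multiplier with $d(K)\ge k^5$ for $|K|\le1.6k$. Then the system
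\begin{subequations}\label{eig}
\begin{align}
\lambda w-P\Delta w+\cP\dv(u\otimes w+w\otimes u)&=PR\,\cP(\xi\mathbf e_2),\qquad\nabla\cdot w=0,\label{eig1}\\
\lambda\xi-\Delta\xi+d\xi+u\cdot\nabla\xi&=w_2-w\cdot\nabla\theta\label{eig2}
\end{align}
\end{subequations}
has a smooth solution with $\re\lambda>0$ and $w\ne0$, whose frequencies lie in
\[
\mathbb K=\{(\alpha+jk,\beta+l):j,l\in\Z\}.
\]
The same holds for \eqref{eig1} alone with $\xi=0$.
\end{proposition}

\begin{proof}
Fix $\alpha_0$ and an eigenvalue $\lambda_0$ given by Lemma \ref{long}. In this proof $H^s$ is the space of functions with frequencies in $\mathbb K$, normed by $(\sum|K|^{2s}|f_K|^2)^{1/2}$. Split it into the slow part $j=0$ and the fast part $j\ne0$. We have $|K|\ge\alpha_0/2$ on $\mathbb K$, and $|K|\ge k/4$ on the fast part. Let $\lambda$ vary in a bounded subset of $\re\lambda>0$.

Put $\omega_K=\lambda+|K|^2+d(K)$. Then $\sup|K|/|\omega_K|\le C/k$. By (iii) and a Neumann series, \eqref{eig2} has the solution
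\[
\xi=\omega^{-1}(w_2+\mathcal Ew),\qquad\norm{\mathcal E}_{H^0\to H^0}\le C/k .
\]
Substituting in \eqref{eig1} gives an equation $\mathcal T(\lambda)w=0$. The operator $\mathcal T(\lambda):H^{1/2}\to H^{-3/2}$ acts on divergence free fields, is analytic in $\lambda$, and is Fredholm of index zero. We examine its terms.

Since $R\sup|K|^{-3/2}/|\omega_K|\le Ck^{1/2}$, the term containing $\mathcal E$ has norm $O(k^{-1/2})$. The rest of the buoyancy term is the multiplier
\[
b_K=\frac{PRK_1^2}{|K|^2\omega_K}.
\]
We have $|b_K|\le C|K|^2/k$ if $K$ is slow or if $|K|\le1.6k$. If $K$ is fast and $|K|>1.6k$, then for large $k$
\[
|b_K|\le P|K|^2\,\frac{9k^4K_1^2}{|K|^6}\le0.6\,P|K|^2 .
\]
Indeed, the fraction is at most $9/1.6^6+o(1)$ for $|j|=1$, and at most $9/16+o(1)$ for $|j|\ge2$.

Multiplication by $u$ is bounded on $H^0$. So the parts of $\dv(u\otimes w+w\otimes u)$ with fast input or fast output have norm $O(k^{-1/2})$ from $H^{1/2}$ to $H^{-3/2}$. The part with slow input and slow output involves only the $x$-average $(U,0)$. Altogether,
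\[
\mathcal T(\lambda)=(\lambda-\mathcal L_{\alpha,\beta,U})\oplus\mathcal T^\sharp(\lambda)+O(k^{-1/2}).
\]
Here $\mathcal L_{\alpha,\beta,U}$ is the Navier--Stokes operator linearized at $(U,0)$, acting on the slow part. The operator $\mathcal T^\sharp$ is the multiplier $\lambda+P|K|^2-b_K$ on the fast part. Its symbol has modulus at least $0.4P|K|^2$, so its inverse is uniformly bounded and analytic in $\lambda$.

Write $w_K=c_KK^\perp/|K|$, and identify the slow spaces through the coefficients $c_K$. Then $\mathcal L_{\alpha,\beta,U}$ depends continuously in norm on $(\alpha,\beta)$ and on $U\in L^\infty$. Choose a closed disc in $\re\lambda>0$, centred at $\lambda_0$, whose boundary lies in the resolvent set of $\mathcal L_{\alpha_0,0,U_0}$. For small $\delta_0$ and large $k$, the operator $\mathcal T(\lambda)$ is invertible on this boundary. Moreover, $\frac1{2\pi i}\oint\mathcal T(\lambda)^{-1}d\lambda$ is as close as we wish to the nonzero Riesz projection of $\mathcal L_{\alpha_0,0,U_0}$. By Cauchy's theorem, $\mathcal T(\lambda)$ fails to be invertible at some point of the disc. It has a kernel there, whose elements are smooth by elliptic regularity. For $\xi=0$, the same proof applies with $b_K$ and $\mathcal E$ omitted.
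\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The reference solution.}
Take $U_0,M$ from Proposition \ref{jets}, then $\alpha_0,\delta_0,k_0$ from Proposition \ref{inst}, and then a large $N>k_0+1$ with its interval $\mathcal I$. These depend only on $P$.

Since $(m+1)^4/m^4\to1$, every large $\Ra$ can be written as $\Ra=s^4R$, with $R\in\mathcal I$ and $s=m\pi$ for an integer $m$. As $\Ra\to\infty$ we have $m\to\infty$. So for large $\Ra$ we can choose
\[
k,\alpha\in\frac{2\pi}{sL}\Z,\quad\beta\in\frac1m\Z,\qquad|k-N|\le N^{-2},\quad|\alpha-\alpha_0|\le\delta_0,\quad0<\beta\le\delta_0 .
\]
The solution of Proposition \ref{jets}, rescaled by \eqref{scale}, is a steady solution of \eqref{B}. This is our $(u,\theta)$.

The eigenfunctions of Proposition \ref{inst}, rescaled in the same way, have periods $L$ and $2$. If $d$ is even in $K_2$, the reflection $(w_1,-w_2,-\xi)(x,-y)$ of an eigenfunction is again an eigenfunction with the same eigenvalue. Since $0<2\beta<1$, the two have disjoint Fourier supports. Their sum is thus a nonzero eigenfunction that satisfies \eqref{bc}. Its frequencies obey
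\[
|K|\ge s\alpha_0/2>c_*\Ra^{1/4},\qquad c_*:=\alpha_0/(4N).
\]

\smallskip
\emph{Proof of (1).}
The case $\xi=0$ gives an unstable eigenfunction of $\mathcal L$ that is annihilated by $\Pi_n$. It is therefore an unstable eigenfunction of $\mathcal L-F\Pi_n$. Apply Lemmas \ref{dense} and \ref{meagre} with $T_0=S'(0)$, and with $\delta$ small enough, using the continuity of $S'$. For generic data, $w$ does not tend to $0$ in $V_0$. By Lemma \ref{est}(a), it does not tend to $0$ in $L^2$ either.

\smallskip
\emph{Proof of (2).}
Let $T_0(w,\xi)=(e^{\mathcal L}w,0)$. This operator is compact on $V$, has spectral radius greater than $1$, and does not depend on $\mu$ or $I_h$. We claim that, for $\mu\ge1$ and $\norm{z(0)}_V\le\delta_1\le1$,
\begin{equation}\label{close}
\norm{S'(z(0))-T_0}\le C(\mu^{-1/2}+\delta_1).
\end{equation}
Let $z'=(w',\xi')$ solve the linearization of \eqref{err} along $z(t)$, with $\norm{z'(0)}_V=1$. Test this equation with $Az'$. By \eqref{B2}, \eqref{coer} and Lemma \ref{est}(b), we get $\norm{z'(t)}_V\le C$ on $[0,1]$. The second component then satisfies
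\[
\tfrac d{dt}\norm{\nabla\xi'}_{L^2}^2+\mu\norm{\nabla\xi'}_{L^2}^2\le C\big(1+\norm{Az}_{L^2}^2\big).
\]
Hence $\norm{\nabla\xi'(t)}_{L^2}^2\le Ce^{-\mu t}+C(\mu^{-1}+\delta_1^2)$. The difference $w'(t)-e^{t\mathcal L}w'(0)$ solves the equation generated by $\mathcal L$, with zero initial data and a force of $L^2$ norm at most $C(\norm{\xi'}_{L^2}+\norm{Az}_{L^2})$. In $L^2(0,1;H_0)$ this force is $O(\mu^{-1/2}+\delta_1)$, and \eqref{close} follows.

Fix $\mu_*$ and $\delta_1$ so that the right side of \eqref{close} is at most $\eps_0$ for $\mu\ge\mu_*$. By Lemmas \ref{dense} and \ref{meagre}, $\limsup\norm{z(t)}_V\ge\delta_1$ for generic data. Lemma \ref{est}(a) and (c) then give $\limsup\norm{w(t)}_{L^2}\ge\delta$, with $\delta>0$ independent of $\mu$ and $I_h$.

For the temperature, the energy estimate for $v$ and \eqref{coer} give
\begin{align*}
\tfrac d{dt}\norm v_{L^2}^2+c\norm v_{L^2}^2&\le C\big(1+\norm\xi_{L^2}^2\big),\\
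\tfrac d{dt}\norm\xi_{L^2}^2+\tfrac\mu2\norm\xi_{L^2}^2&\le\tfrac C\mu\big(1+\norm v_{L^2}^2\big).
\end{align*}
After increasing $\mu_*$, the sum of these inequalities yields $\limsup\norm v_{L^2}\le C$. The second one then yields $\limsup\norm\xi_{L^2}\le C/\mu$.

\smallskip
\emph{Proof of (3).}
As in (1), and with the help of Lemma \ref{est}(c), it suffices to find an unstable eigenvalue of the linearization of \eqref{err} for one of the two references. For the reference $(0,0)$, a mode $K\in\frac{2\pi}L\Z\times\pi\Z$ with $K_2>0$ has the dispersion relation
\[
\big(\lambda+P|K|^2\big)\big(\lambda+|K|^2+\mu1_{|K|\le1/h}\big)=P\,\Ra\,K_1^2/|K|^2 .
\]
If this has a positive root for some $K$, we are done. Otherwise
\[
\Ra\,K_1^2\le|K|^4\big(|K|^2+\mu1_{|K|\le1/h}\big)\quad\text{for all such }K .
\]
For large $\Ra$, the choice $K=(2\pi/L,\pi)$ gives $\mu\ge c(L)\Ra$. The choice $K=(K_1,\pi)$, with $0.98\le K_1\Ra^{-1/4}\le0.99$, gives
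\[
1/h\ge0.98\,sR^{1/4}\ge1.6\,sk .
\]
Undoing the scaling \eqref{scale}, the nudging term becomes the multiplier $d(K)=s^{-2}\mu\,1_{|K|\le1/(sh)}$. On $|K|\le1.6k$ it is at least $c(L)s^2R$, which exceeds $k^5$ if $\Ra_*$ is large enough. Proposition \ref{inst} now provides an unstable eigenvalue for the reference $(u,\theta)$. \qed

\begin{remark}
Different pairs $(\alpha,\beta)$ give eigenfunctions with disjoint Fourier supports. So $\mathcal L$ has at least $c(P,L)\Ra^{1/2}$ unstable eigenvalues, counted with multiplicity.
\end{remark}

\subsection{A steady temperature determines the velocity}
The last theorem shows that the data in Theorem \ref{main}(1) do contain the missing information. It starts from a familiar observation in scalar velocimetry, see \cite{BGO}: two flows that carry the same scalar differ by a flow along its level curves.

\begin{theorem}\label{det}
Let $P,\Ra,L>0$ be arbitrary, and let $(u,\theta)$ be any steady solution of \eqref{B}. If $(v(t),\theta)$ is a strong solution of \eqref{B} with the same temperature, then $v(t)\to u$ in $L^2$ at an exponential rate. If it is defined and bounded for all $t\in\R$, then $v=u$.
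\end{theorem}

\begin{proof}
The temperature $T=1-y+\theta$ satisfies $\Delta T=u\cdot\nabla T$. By Hopf's lemma, $\nabla T$ is normal and nonzero on the walls. By the Hartman--Wintner theorem \cite{HW}, near an interior critical point $T$ is a constant plus a homogeneous harmonic polynomial of degree at least two, up to higher order terms. Such a point is isolated and has negative index. The indices on the cylinder sum to zero, so there are no critical points. Every level set of $T$ is thus a single closed curve.

Let $w=v-u=\nabla^\perp\psi$ and $\zeta=\Delta\psi$. The temperature equations give $w\cdot\nabla T=0$. Hence $\nabla\psi=f(t,T)\nabla T$ for a smooth function $f(t,c)$. Define
\[
b(c)=\frac{\oint_{T=c}|\nabla T|\,\Delta T\,dl}{\oint_{T=c}|\nabla T|^3\,dl},\qquad
Q=\Delta T-b(T)|\nabla T|^2,\qquad\Sigma'=-\frac bP .
\]
By the coarea formula, $|\nabla T|^2Q$ is orthogonal to every function of $T$. Also
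\begin{equation}\label{zeta}
\zeta=fQ+(f_c+bf)|\nabla T|^2 .
\end{equation}
With $\psi_u,\psi_v$ the stream functions of $u$ and $v$, the momentum equations give
\[
w_t-P\Delta w+\nabla\tilde p=\zeta\nabla\psi_u+(\Delta\psi_v)\nabla\psi .
\]
We test with $e^{\Sigma(T)}w$, which is divergence free and tangent to the walls. The last term drops out, and $\nabla\psi_u\cdot w=-f\,u\cdot\nabla T=-f\Delta T$. Since $\zeta=0$ on the walls, the viscous term contributes $P\int e^\Sigma\zeta(\zeta+\Sigma'f|\nabla T|^2)$. Using \eqref{zeta} and the orthogonality, we obtain
\[
\frac12\frac d{dt}\int_\Omega e^\Sigma|w|^2+P\int_\Omega e^\Sigma\zeta^2=-\int_\Omega e^\Sigma\zeta fQ=-\int_\Omega e^\Sigma f^2Q^2\le0 .
\]
Since $\Sigma$ is bounded and $\norm w_{L^2}\le C\norm\zeta_{L^2}$, both assertions follow from Gronwall's inequality.
\end{proof}

We do not know whether the same conclusion holds between stress-free walls when the common temperature depends on time.

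\end{document}
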